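\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Monochromatic Triangles with Fewest Interior Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_3(c)$ be the smallest integer $s$ such that every sufficiently large $c$-colored planar point set in general position spans a monochromatic triangle with at most $s$ interior points.
Basu, Basu, Bhattacharya, and Das (2016) showed $\lfloor (c-1)/2\rfloor\le\lambda_3(c)\le c-2$, and the best upper bound so far is $c-(1+o(1))\sqrt{c\log c}$.
We settle the problem by proving $\lambda_3(c)=\lfloor (c-1)/2\rfloor$ for every~$c$.

For monochromatic simple $r$-gons, we improve the upper bound to $\lfloor (r-2)(c-1)/2\rfloor$ interior points.
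This is best possible for every $r$ and every odd~$c$.

Both results follow from a theorem on uncolored sets.
Every sufficiently large point set contains a large hole, or an island whose outer convex layers carry an arbitrarily small fraction of its points.
\end{abstract}

\section{Introduction}

All point sets in this paper are finite subsets of the plane in \emph{general position}, that is, without three collinear points.
A \emph{$k$-hole} of a set $S$ consists of $k$ points of $S$ in convex position whose convex hull contains no further point of~$S$.
Erd\H{o}s and Szekeres~\cite{ES35} proved that, for every $k$, all sufficiently large sets have $k$ points in convex position.
For holes the situation is different.
Ten points force a 5-hole~\cite{Har78} and sufficiently many points force a 6-hole~\cite{Ger08,Nic07}, but Horton~\cite{Hor83} found arbitrarily large sets without 7-holes.

Devillers, Hurtado, K\'arolyi, and Seara~\cite{DHKS03} studied these questions for colored point sets, where a polygon is \emph{monochromatic} if all its vertices have the same color.
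With two colors, every large set has a monochromatic 3-hole.
With three colors, this fails for suitably colored Horton sets.
Basu, Basu, Bhattacharya, and Das~\cite{BBBD16} therefore asked how many interior points one has to tolerate:
What is the smallest number $\lambda_3(c)$ such that every sufficiently large set, colored with at most $c$ colors, spans a monochromatic triangle with at most $\lambda_3(c)$ points in its interior?
The known upper and lower bounds differ by a factor that tends to~2 as $c$ grows.

\medskip

In Section~\ref{sec:triangles}, we review these bounds and determine $\lambda_3(c)$ for all~$c$ (Theorem~\ref{thm:triangles}).
Section~\ref{sec:polygons} treats polygons with more vertices.
The main work is a structure theorem for point sets without large holes (Theorem~\ref{thm:island}).
We prepare its proof in Section~\ref{sec:prelim} and carry it out in Section~\ref{sec:proof}.
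The Final Remarks (Section~\ref{sec:final}) list what remains open.

Our approach shares two features with Scheucher's proof that 17 points give two disjoint 5-holes~\cite{Sch20}.
The first is to describe a hypothetical counterexample largely by the sides on which its points lie with respect to lines spanned by two of them.
The second is to impose a smaller, already known statement on every block of points that is cut out by lines.
In~\cite{Sch20}, this statement is Harborth's theorem for ten consecutive points.
Here it is our own theorem for $c-1$ colors, applied to every half-plane.
In contrast to~\cite{Sch20}, no computer is involved.

\section{Monochromatic Triangles}
\label{sec:triangles}

Basu et al.~\cite{BBBD16} proved
\begin{equation}\label{eq:known}
\left\lfloor \frac{c-1}{2}\right\rfloor\le\lambda_3(c)\le c-2
\qquad\text{for all } c\ge2,
\end{equation}
where the lower bound comes from colored Horton sets.
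Cravioto-Lagos, Gonz\'alez-Mart\'inez, Sakai, and Urrutia~\cite{CGSU19} improved the upper bound to $c-3$ for $c\ge4$, so the value is known for $c\le5$.
Very recently, Bhattacharya, Das, Islam, Mohapatra, and Sen~\cite{BDIMS26a} obtained
$\lambda_3(c)\le c-\sqrt{c\log c}+o(\sqrt{c\log c})$ for large~$c$.
Our main result says that the lower bound in~\eqref{eq:known} is the truth; see Table~\ref{tab:values}.

\begin{table}[htb]
\centering
\def\arraystretch{1.2}
\begin{tabular}{r|lllllllll}
$c$ &2&3&4&5&6&7&8&9&10\\ \hline
upper bound from \cite{BBBD16,CGSU19} &0&1&1&2&3&4&5&6&7\\
$\lambda_3(c)$ &0&1&1&2&2*&3*&3*&4*&4*
\end{tabular}
\caption{Values of $\lambda_3(c)$. A star (*) indicates a new value.}
\label{tab:values}
\end{table}

\begin{theorem}\label{thm:triangles}
For every $c\ge1$, every sufficiently large $c$-colored point set spans a monochromatic triangle with at most $\lfloor (c-1)/2\rfloor$ interior points.
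Hence $\lambda_3(c)=\lfloor (c-1)/2\rfloor$.
\end{theorem}

Earlier upper bounds rest on a triangulation count, which also explains this value.
A color class with $n$ points and $h$ extremal points has a triangulation with $2n-h-2$ triangles.
If the class is a largest one, at most $(c-1)n$ other points are distributed among these triangles.
The average is then about $(c-1)/2$ at most, provided that $h$ is small compared to~$n$.
The difficulty is that $h$ can be as large as~$n$, and that the same may happen again after passing to a subset.
We show that this cannot persist unless there are large holes.

A subset $I\subseteq S$ is an \emph{island} of $S$ if $S\cap\conv(I)=I$.
The points of an island in any convex region again form an island, and a polygon spanned by $I$ has the same interior points in $I$ as in~$S$.
Let $I^{(0)}=I$, and let $I^{(i)}$ arise from $I^{(i-1)}$ by deleting all vertices of its convex hull.
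The deleted points form the $i$-th \emph{layer} of~$I$.
If $I$ is an island, then so is every $I^{(i)}$.

\begin{theorem}\label{thm:island}
Let $k\ge3$ and $D\ge1$ be integers and let $0<\varepsilon<1$.
Every sufficiently large point set contains a $k$-hole, or an island $I$ whose first $D$ layers together have fewer than $\varepsilon|I|$ points.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.
For colored sets we use the theorem in the following form.

\begin{corollary}\label{cor:colored}
Let $c\ge2$, $k\ge3$, and $D\ge1$ be integers and let $0<\delta\le1/2$.
Every sufficiently large $c$-colored point set contains
\begin{enumerate}[(i)]
\item a $k$-hole, or
\item an island with at least $D$ points in which some color does not occur, or
\item an island $I$ with a color class $R\subseteq I$ such that $|I|\le c|R|$ and the number $h$ of vertices of $\conv(R)$ satisfies $3\le h<\delta|R|$.
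\end{enumerate}
\end{corollary}

\begin{proof}
Assume that (i) and (ii) fail.
Let $I$ be the island given by Theorem~\ref{thm:island} for $\varepsilon=\delta/c$, and let $R$ be a largest color class of~$I$.

Let $z$ be a vertex of $\conv(R)$.
Some open half-plane $H$ with $z$ on its boundary avoids~$R$.
The island $I\cap H$ misses a color, so it has fewer than $D$ points.
If $z$ belonged to $I^{(D)}$, it would lie in the interior of the convex hull of each of the first $D$ layers, and $H$ would contain a point from each of them.
Hence $z$ belongs to one of the first $D$ layers, and so $h<\varepsilon|I|\le\delta|R|$.
Since $h\ge1$, this gives $|R|\ge3$ and thus $h\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
The lower bound is~\eqref{eq:known}.
For the upper bound we use induction on~$c$, the case $c=1$ being trivial.
Let $c\ge2$ and $s=\lfloor (c-1)/2\rfloor$.
Choose $D$ so that the statement for $c-1$ colors holds for all sets of at least $D$ points, and apply Corollary~\ref{cor:colored} with $k=2c+1$ and $\delta=1/c$.

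In case~(i), three vertices of the hole have the same color, and they span an empty triangle.
In case~(ii), the induction hypothesis gives a monochromatic triangle with at most $\lfloor (c-2)/2\rfloor\le s$ interior points.

In case~(iii), let $n=|R|$ and triangulate~$R$.
Suppose that each of the $2n-h-2$ triangles has at least $s+1\ge c/2$ interior points.
All these points belong to $I\setminus R$, and therefore
\[
(c-1)n\ \ge\ |I\setminus R|\ \ge\ \frac c2\,(2n-h-2)\ \ge\ cn-ch\ >\ (c-1)n,
\]
a contradiction.
\end{proof}

\section{Monochromatic Polygons}
\label{sec:polygons}

Define $\lambda_r^\star(c)$ like $\lambda_3(c)$, with simple $r$-gons, not necessarily convex, in place of triangles.
Aichholzer, Hackl, Huemer, Hurtado, and Vogtenhuber~\cite{AHHHV10} showed $\lambda_4^\star(2)=0$.
For $r\ge3$ and $c\ge3$, Bhattacharya et al.~\cite{BDIMS26b} proved
\begin{equation}\label{eq:knownpoly}
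(r-2)\left\lfloor\frac{c-1}{2}\right\rfloor\ \le\ \lambda_r^\star(c)\ \le\ (r-2)(c-2)+\lfloor (r-2)\delta_c\rfloor
\end{equation}
with explicit constants $\delta_c\in(0,1/2]$.
They also proved $\lambda_r^\star(2)\le\lfloor (r-2)/2\rfloor$.
For large $c$, we reduce the upper bound in~\eqref{eq:knownpoly} to about one half.

\begin{theorem}\label{thm:polygons}
For all $r\ge3$ and $c\ge1$ we have $\lambda_r^\star(c)\le\lfloor (r-2)(c-1)/2\rfloor$.
In particular, $\lambda_r^\star(c)=(r-2)(c-1)/2$ whenever $c$ is odd.
\end{theorem}

The role of the triangulation is played by the following fact, which is derived in~\cite[Section~2]{BDIMS26b} from the spiral polygonizations of Iwerks and Mitchell~\cite{IM11}.
A set of $n\ge3$ points with $h$ extremal points spans at least
\begin{equation}\label{eq:spiral}
\left\lfloor\frac{n-2}{r-2}\right\rfloor+\left\lfloor\frac{n-h}{r-2}\right\rfloor
\ \ge\ \frac{2}{r-2}\left(n-\frac h2-r+1\right)
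\end{equation}
empty simple $r$-gons with pairwise disjoint interiors.

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
We use induction on~$c$.
The case $c=1$ follows from~\eqref{eq:spiral}.
For $c\ge2$, let $s=\lfloor (r-2)(c-1)/2\rfloor$, choose $D$ so that the statement for $c-1$ colors holds for all sets of at least $D$ points, and apply Corollary~\ref{cor:colored} with $k=c(r-1)+1$ and $\delta=1/(cr^2)$.
Case~(i) gives a monochromatic $r$-hole, and case~(ii) is covered by the induction hypothesis.

In case~(iii), let $n=|R|$.
From $3\le h<\delta n$ we get $h/2+r-1\le rh/2<n/(2cr)$.
Apply~\eqref{eq:spiral} to $R$, and suppose that each of the polygons contains at least $s+1\ge\big((r-2)(c-1)+1\big)/2$ points of $I\setminus R$.
Then
\[
(c-1)n\ \ge\ \Big(c-1+\frac1{r-2}\Big)\Big(n-\frac{n}{2cr}\Big)
\ \ge\ (c-1)n+\frac n{r-2}-\frac n{2r},
\]
which is false.
For odd $c\ge3$, the matching lower bound is in~\eqref{eq:knownpoly}.
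\end{proof}

\section{Layers and Chains}
\label{sec:prelim}

This section collects the elementary facts needed for Theorem~\ref{thm:island}.

\subsection{Layers in Sets without Large Holes}

The \emph{depth} of a point $z$ in a set $I$ is the smallest number of points of $I$ in a closed half-plane containing~$z$.
In general, a point of large depth may lie on the second layer.
This is impossible if there are no large holes.

\begin{lemma}\label{lem:layers}
Let $I$ be an island of a set without $k$-holes, and let $i\ge0$.
\begin{enumerate}[(i)]
\item A convex region that avoids $I^{(i)}$ contains fewer than $(k+1)^i$ points of~$I$.
\item Every point of $I$ with depth at least $(k+1)^i$ in $I$ belongs to $I^{(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be convex and $n_j=|C\cap I^{(j)}|$.
The region $C$ contains $g=n_j-n_{j+1}$ points of layer $j+1$, and they are in convex position.
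Form $\lfloor g/k\rfloor$ disjoint blocks of $k$ consecutive ones.
The blocks have disjoint convex hulls and none of them is a hole, so each of these hulls has a point of $C\cap I^{(j+1)}$ in its interior.
Hence $g<k(n_{j+1}+1)$, and so $n_j+1\le(k+1)(n_{j+1}+1)$.
If $n_i=0$, we obtain $n_0<(k+1)^i$, which is~(i).

A point $z\in I\setminus I^{(i)}$ lies outside $\conv(I^{(i)})$.
Thus some closed half-plane contains $z$ and avoids $I^{(i)}$, and (ii) follows from~(i).
\end{proof}

\subsection{Chains Facing a Point}

A \emph{chain} is a sequence $z_0,\ldots,z_t$ of distinct consecutive vertices of a convex polygon, with edges $e_j=z_{j-1}z_j$.
A point $p$ \emph{sees} an edge if $p$ lies in the open half-plane that is bounded by the line of the edge and avoids the polygon.
For $e_j$, this is a condition on the orientation of the triple $(z_{j-1},z_j,p)$.
The chain \emph{faces} $p$ if $p$ sees all its edges.

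We use two standard facts.
The edges of a convex polygon that are seen by an exterior point form a chain.
If a chain $z_0,\ldots,z_t$ faces $p$, then $z_1,\ldots,z_{t-1}$ lie in the interior of the triangle $pz_0z_t$.

\begin{lemma}\label{lem:between}
Suppose that the chain $z_0,\ldots,z_t$ faces a point $a$, and let $1\le h<j<i\le t$.
If a point $p$ sees $e_j$ but neither $e_h$ nor $e_i$, then $p$ lies in the interior of the triangle $az_hz_{i-1}$.
\end{lemma}

\begin{proof}
Let $x$ be the midpoint of $e_j$, and let $\sigma$ be the segment $xp$ without the point~$x$.
All points of $\sigma$ see $e_j$, and none of them sees $e_h$ or~$e_i$.
No point of the side $z_hz_{i-1}$ sees~$e_j$.
All points of the side $az_h$ except $z_h$ see $e_h$, and all points of the side $az_{i-1}$ except $z_{i-1}$ see~$e_i$.
Hence $\sigma$ avoids the boundary of the triangle.

Near $x$, the segment $\sigma$ runs inside the triangle.
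Indeed, either $x$ is an interior point of the triangle, or $e_j$ is the side $z_hz_{i-1}$ and $p$ lies on the same side of it as~$a$.
So all of $\sigma$ lies in the interior.
\end{proof}

\begin{lemma}\label{lem:deep}
Suppose that a set $I$ contains the chain $z_0,\ldots,z_t$ and $d$ points that this chain faces.
Then each $z_j$ with $d\le j\le t-d$ has depth at least $d$ in~$I$.
\end{lemma}

\begin{proof}
Let $H$ be a closed half-plane containing~$z_j$.
The vertices of the convex polygon $z_0\cdots z_t$ that lie in $H$ are cyclically consecutive.
So if $H$ contains $z_0$ or $z_t$, then it contains all of $z_0,\ldots,z_j$ or all of $z_j,\ldots,z_t$, and these are more than $d$ points.
Otherwise $H$ contains each of the $d$ given points $p$, because $z_j$ lies in the triangle $pz_0z_t$.
\end{proof}

\section{Islands with Thin Outer Layers}
\label{sec:proof}

We now prove Theorem~\ref{thm:island}.
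Fix $k$, $D$, and $\varepsilon$.
Let $S$ be a point set without $k$-holes in which
\begin{equation}\label{eq:thick}
|I^{(D)}|\le(1-\varepsilon)|I|\qquad\text{for every island $I$.}
\end{equation}
We have to bound $|S|$ in terms of $k$, $D$, and $\varepsilon$.
The plan is to find a large island in which all triangles contain only a bounded number of points, and then to apply the following result.

\begin{theorem}[Valtr~\cite{Val02}]\label{thm:valtr}
For all $T$ and $k$ there is a number $N(T,k)$ with the following property.
If a set has at least $N(T,k)$ points and none of the triangles that it spans has more than $T$ of its points in the interior, then the set has a $k$-hole.
\end{theorem}

The island will be given by a minimal convex polygon.
Choosing such a polygon and exchanging some of its vertices for inner points is a device known from the work on 6-holes~\cite{Ger08,Nic07,Val08} and on holes in higher dimensions~\cite{Val92}.

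\begin{lemma}\label{lem:main}
There is a number $T_0=T_0(k,D,\varepsilon)$ such that the following holds for every $m\ge3$.
If $Q$ is inclusion-minimal among the islands of $S$ that contain $m$ points in convex position, then every triangle spanned by $Q$ contains at most $T_0$ points of~$Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:island}]
Let $m=\max\{3,N(T_0,k)\}$.
This choice is possible because $T_0$ does not depend on~$m$.
If $S$ is large enough, then by the Erd\H{o}s--Szekeres theorem it has $m$ points in convex position, so an island $Q$ as in Lemma~\ref{lem:main} exists.
By Theorem~\ref{thm:valtr}, $Q$ has a $k$-hole.
This is also a $k$-hole of $S$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Choose an integer $q\ge1$ with $(1-\varepsilon)^q\le\varepsilon/(200D)$, and set
\[
d=(k+1)^{qD},\qquad b=(k+1)^D+2,\qquad w=2d+b.
\]
These numbers depend only on $k$, $D$, and~$\varepsilon$.
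Applying~\eqref{eq:thick} $q$ times gives $|I^{(qD)}|\le(1-\varepsilon)^q|I|$.
Together with Lemma~\ref{lem:layers}(ii), this shows that
\begin{equation}\label{eq:fewdeep}
\text{every island $I$ has at most }\ \frac{\varepsilon|I|}{200D}\ \text{ points of depth at least $d$ in $I$.}
\end{equation}

Let $A$ be a set of $m$ points of $Q$ in convex position.
By minimality, $Q=S\cap\conv(A)$, so $A$ is the vertex set of $\conv(Q)$.
Among the closed triangles spanned by $Q$, let $\Delta$ be one with the largest number of points of $Q$, and call this number~$T$.
Set
\[
\ell=\left\lfloor\frac{\varepsilon(T-3)}{15D}\right\rfloor .
\]
There is a number $T_0=T_0(k,D,\varepsilon)$ such that $T>T_0$ implies
\begin{equation}\label{eq:large}
T\ge d^2,\qquad \ell\ge2w,\qquad \ell-2d>\frac{\varepsilon T}{50D}.
\end{equation}
We assume~\eqref{eq:large} and construct an island that violates~\eqref{eq:fewdeep}.

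\paragraph{(1) A long chain inside $\Delta$}
Let $J$ be the island of the $T-3$ points in the interior of~$\Delta$.
By~\eqref{eq:thick}, one of the first $D$ layers of $J$ has at least $\varepsilon(T-3)/D$ points.
Each edge of this convex polygon is seen by some vertex of $\Delta$, so one vertex $a$ sees at least a third of the edges.
Hence the layer contains a chain with $5\ell$ edges that faces~$a$.
We split it into five consecutive chains $P_1,\ldots,P_5$ with $\ell$ edges each.

The open half-plane of points that see a given edge of this chain avoids $J^{(D)}$.
By Lemma~\ref{lem:layers}(i), it contains fewer than $(k+1)^D$ points of~$J$.
Adding the three vertices of $\Delta$, we get that
\begin{equation}\label{eq:inside}
\text{each edge of the chain is seen by at most $b$ points of $Q\cap\Delta$.}
\end{equation}
Moreover, all triangles that arise in Lemma~\ref{lem:between} for this chain lie in~$\Delta$.
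Therefore
\begin{equation}\label{eq:outside}
\parbox{0.8\textwidth}{a point outside $\Delta$ that sees an edge of the chain also sees all earlier edges or all later edges.}
\end{equation}

\paragraph{(2) An edge that is seen by many points}
We claim that the first or the last edge of $P_3$ is seen by at least $w$ points of~$Q$.
Suppose not.
No point of $A$ lies in the interior of~$\Delta$.
So, by Lemma~\ref{lem:between}, every point of $A$ that sees some edge of $P_3$ sees its first or its last edge.
Thus the set $A'$ of those points of $A$ that see no edge of $P_3$ has more than $m-2w$ elements.

Let $B$ consist of $A'$ and the $\ell+1$ vertices of~$P_3$.
The points of $A'$ are vertices of $\conv(B)$, because they are vertices of $\conv(Q)$.
The vertices of $P_3$ are vertices of $\conv(B)$ as well, because no point of $B$ sees an edge of~$P_3$.
So $B$ is in convex position, and $|B|>m$ since $\ell\ge2w$.
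Choose $m$ points of $B$, including a vertex of~$P_3$.
They omit a point of $A$, which then lies outside their convex hull.
This hull defines an island properly contained in $Q$, contrary to the minimality of~$Q$.
The claim follows.

\paragraph{(3) Viewers outside $\Delta$}
By the claim and~\eqref{eq:inside}, some edge of $P_3$ is seen by at least $2d$ points of $Q\setminus\Delta$.
By~\eqref{eq:outside}, each of them is faced by $P_2$ or by~$P_4$.
After possibly reversing the chain, we find a set $V\subseteq Q$ of $d$ points that are all faced by~$P_2$.
Let $u$ and $v$ be the ends of $P_2$, and consider the island
\[
I_1=Q\cap\conv(V\cup\{u,v\}),
\]
which contains $V$ and all vertices of~$P_2$.

We show that every point $p\in I_1\setminus\Delta$ is faced by $P_1$ or by~$P_5$.
The point $p$ lies in a triangle $xuv$ with $x\in\conv(V)$.
The chain $P_2$ faces $x$, so $p$ lies in the closed half-plane bounded by the line $uv$ that contains~$P_2$.
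If $p$ saw no edge of $P_2$, it would therefore lie in $\conv(P_2)\subseteq\Delta$.
Hence $p$ sees an edge of $P_2$, and the assertion follows from~\eqref{eq:outside}.

\paragraph{(4) A small island with many deep points}
We now find an island $I$ with $|I|\le4T$ that contains one of the chains $P_1,P_2,P_5$ together with $d$ points that this chain faces.

If $|I_1\setminus\Delta|\le2d^2$, we take $I=I_1$.
It contains $P_2$ and $V$, and it has at most $T+2d^2\le4T$ points.

Otherwise, note that $\conv(I_1)$ has at most $d+2$ vertices, so it is a union of at most $d$ triangles spanned by~$Q$.
One of them, say $\Delta'$, contains more than $2d$ points of $I_1\setminus\Delta$.
By~(3), one of the chains $P_1,P_5$ faces $d$ of these points.
We take $I=Q\cap\conv(\Delta\cup\Delta')$.
The convex hull of $I$ has at most six vertices, so it is a union of at most four triangles spanned by~$Q$.
The maximality of $T$ gives $|I|\le4T$.

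\medskip

In both cases, Lemma~\ref{lem:deep} yields more than $\ell-2d$ points of depth at least $d$ in~$I$.
By~\eqref{eq:large},
\[
\ell-2d\ >\ \frac{\varepsilon T}{50D}\ \ge\ \frac{\varepsilon|I|}{200D}.
\]
This contradicts~\eqref{eq:fewdeep}.
Hence $T\le T_0$, and Lemma~\ref{lem:main} is proved. \qed

\section{Final Remarks}
\label{sec:final}

\paragraph{Relation to Valtr's Theorem:}
If no triangle of a set has more than $T$ interior points, then the first layer of every island $I$ has at least $|I|/(T+1)$ points, as one sees by triangulating that layer.
So Theorem~\ref{thm:island} extends Theorem~\ref{thm:valtr}, on which its proof relies.
The alternative of a $k$-hole cannot be dropped, as sets in convex position show.

\paragraph{Number of Points:}
Our proofs are effective, but each additional color invokes Theorem~\ref{thm:valtr} and the Erd\H{o}s--Szekeres theorem once more.
The resulting bounds on the number of points are enormous.
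It would be interesting to know how many points really force a monochromatic triangle with at most two interior points when there are six colors.

\paragraph{Even Numbers of Colors:}
For even $c\ge4$ and $r\ge4$, Theorem~\ref{thm:polygons} and~\eqref{eq:knownpoly} leave a gap of $\lfloor (r-2)/2\rfloor$, which no longer depends on~$c$.
For instance, $\lambda_4^\star(c)$ is $c-2$ or $c-1$.

\paragraph{Convex Polygons:}
The polygons in Theorem~\ref{thm:polygons} need not be convex.
In particular, our results do not decide the conjecture of Devillers et al.~\cite{DHKS03} that every sufficiently large 2-colored set has a monochromatic 4-hole.

\end{document}
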